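\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\title{\bf A SHORT PROOF OF THE CHARACTERIZATION OF
DEPTH 2 SUBFACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nikshych and Vainerman: for the
Jones tower $N\subset M\subset M_1\subset M_2$ of a finite index depth 2
inclusion of II$_1$ factors, $B=M'\cap M_2$ is a weak $C^*$-Hopf algebra
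acting minimally on $M_1$, with fixed point algebra $M$ and crossed product
$M_2$. For suitable inner products the multiplication map
$W:M_1\otimes B\to M_2$ is a coisometry, and the comultiplication is
$\Delta(b)=W^*bW$. The argument needs only elementary properties of the
basic construction. It also yields the Haar integrals, the criterion for $B$
to be a weak Kac algebra, and the duality between $B$ and $N'\cap M_1$.
\end{abstract}


\section{Introduction}

Let $N\subset M\subset M_1\subset M_2\subset\cdots$ be the Jones tower of an
inclusion of II$_1$ factors having finite index and depth 2, and put
$A=N'\cap M_1$, $B=M'\cap M_2$. If $N'\cap M=\C$, then $B$ is a Kac algebra
and $M_2$ is a crossed product of $M_1$ by $B$; this result of Ocneanu was
proved in \cite{S}, \cite{L}, \cite{D1}. D.~Nikshych and L.~Vainerman
\cite{NV} removed the irreducibility assumption. Their theorem says that
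{\em $B$ is canonically a biconnected weak $C^*$-Hopf algebra, and acts
minimally on $M_1$ in such a way that $M=M_1^B$ and
$M_2\cong M_1\rtimes B$.} They also identified the dual of $B$ with $A$,
found the Haar integrals, and related the square of the antipode to the
Watatani index of the trace on $M'\cap M_1$.

In \cite{NV} a comultiplication on $B$ is obtained by transposing the
product of $A$ through a pairing. This makes coassociativity obvious, but
compatibility with the product and involution of $B$ takes a long
computation. In general the resulting map is not multiplicative, so all the
operations have to be deformed and the axioms checked again. Pairings are
also the starting point of \cite{KN}, \cite{D2}, and the recent extension to
simple $C^*$-algebras \cite{Pal}; for planar algebra treatments see
\cite{Das}, \cite{DK}. L.~Kadison and K.~Szlach\'anyi \cite{KS} avoid the
pairing. They construct a bialgebroid from a depth 2 ring extension, pass to
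a weak bialgebra, and then find an antipode. Their setting is algebraic and
leaves the $C^*$-structure to be dealt with. M.~Enock and J.-M.~Vallin
\cite{EV} treat arbitrary index by means of pseudo-multiplicative unitaries.

In this note we derive the theorem from one computation of an inner product.
It shows that, for a canonical vector $\Omega\in L^2(M_1)$, the map
$$
W:L^2(M_1)\otimes L^2(B)\to L^2(M_2),\qquad W(x\Omega\otimes b)=xb,
$$
is a partial isometry. The depth 2 condition makes $W$ surjective. Hence
$\Delta(b)=W^*bW$ is a $*$-homomorphism for the original involution of $B$.
The equality $W\Delta(b)=bW$ is the commutation relation of the crossed
product, and the kernel of $W$ accounts for the relative tensor product in
its definition. So the steps that carry the weight in \cite{NV}
(4.8--4.14, Section 5 and 6.3 there) become formal. The counit is the vector
functional of $\Omega$, and the antipode is the transposition with respect
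to it. We need no pairing, deformation, bialgebroids or pentagon equation.
Neither extremality nor any structure theory of crossed products is assumed.

Several ingredients are borrowed. Regarding $B$ as an algebra of bimodule
maps, characterizing its comultiplication by the rule for acting on a
product, and obtaining $\Delta(1)$ from a separability element are the
methods of \cite{KS}, which is the closest earlier work. Descriptions of the
antipode as a transpose go back at least to \cite{NV} and \cite{KS}.
Implementing a comultiplication by a unitary or a partial isometry is
familiar from \cite{BS}, \cite{EV}, \cite{BSz}. Corrections by a root of an
index element, which we build into $\Omega$, occur in \cite{R}, \cite{NV},
\cite{D2}. Lemma~\ref{span} is well known and is proved for completeness.
What we add is the use of the multiplication map $W$ to obtain the
$C^*$-structure, the action and the crossed product at the same time.
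\medskip

Here is the plan of the paper.

Section 2 (Preliminaries) contains the definitions and the standard facts
that we use.

In Section 3 we study $W$, and in Section 4 we verify the axioms of a weak
$C^*$-Hopf algebra. Section 5 deals with the action and completes the proof
of the theorem stated above (Theorems~\ref{WHA} and \ref{action}).

The last two sections recover the complements. In Section 6 we find the Haar
integrals and show that $B$ is a weak Kac algebra exactly when the Watatani
index is scalar, in which case $[M:N]$ is an integer. In Section 7 we
identify $A$ with the dual of $B$.


\section{Preliminaries}

We use the axioms in the form given in \cite{NV}; those of \cite{BNSz} are
checked in Remark~\ref{BNS}. Let $B$ be a finite dimensional $C^*$-algebra
with a coalgebra structure $(\Delta,\eps)$ and a linear map $S:B\to B$.
Write $\Delta(b)=b\1\otimes b\2$ and
$$
\eps^t(b)=\eps(1\1b)1\2,\qquad \eps^s(b)=1\1\eps(b1\2).
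$$
Then $B$ is a {\em weak $C^*$-Hopf algebra} if, for all $b,c\in B$,
\begin{enumerate}
\item[(H1)] $\Delta$ is a $*$-homomorphism, possibly non-unital;
\item[(H2)] $b\eps^t(c)=\eps(b\1c)b\2$ and
$b\1\otimes\eps^t(b\2)=1\1b\otimes1\2$;
\item[(H3)] $S$ is an anti-homomorphism of algebras and of coalgebras,
$(S\circ*)^2=\id$, and $b\1S(b\2)=\eps^t(b)$.
\end{enumerate}
It is a {\em weak Kac algebra} if moreover $S^2=\id$. The {\em Cartan
subalgebras} are $B_t=\eps^t(B)$ and $B_s=\eps^s(B)$.

The dual space $B^*$, with the transposed operations and the involution
$f^*(b)=\overline{f(S(b)^*)}$, is again a weak $C^*$-Hopf algebra
\cite{BNSz}. We call $B$ {\em biconnected} if $B_t\cap Z(B)=\C$ and
$B_t\cap B_s=\C$. The second condition is equivalent to the first one for
$B^*$ (\cite{NSzW}, 2.4.6).

The {\em Haar projection} $q\in B$ and the {\em normalized Haar functional}
$\phi\geq0$ are characterized by
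\begin{gather*}
bq=\eps^t(b)q,\qquad S(q)=q,\qquad \eps^t(q)=1,\\
b\1\phi(b\2)=\eps^t(b\1)\phi(b\2),\qquad \phi\circ S=\phi,\qquad
\phi\circ\eps^t=\eps.
\end{gather*}

An {\em action} \cite{NSzW} of $B$ on a von Neumann algebra $Q$ is a left
$B$-module structure $\lact$ on $Q$, by weakly continuous maps, such that
\begin{enumerate}
\item[(A1)] $b\lact xy=(b\1\lact x)(b\2\lact y)$;
\item[(A2)] $(b\lact x)^*=S(b)^*\lact x^*$;
\item[(A3)] $b\lact1=\eps^t(b)\lact1$, and this vanishes only if
$\eps^t(b)=0$.
\end{enumerate}
The {\em fixed point algebra} $Q^B$ consists of the $x\in Q$ with
$b\lact x=\eps^t(b)\lact x$ for all $b$. The {\em crossed product}
$Q\rtimes B$ is the quotient of $Q\otimes B$ by the relations
$[x(z\lact1)\otimes b]=[x\otimes zb]$, $z\in B_t$, with the operations
$$
[x\otimes b][y\otimes c]=[x(b\1\lact y)\otimes b\2c],\qquad
[x\otimes b]^*=[(b\1^*\lact x^*)\otimes b\2^*].
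$$
The action is {\em minimal} if $Q'\cap(Q\rtimes B)=[1\otimes B_s]$.
\medskip

Next we list what is needed about subfactors; see \cite{J}, \cite{PP},
\cite{JS}. We write $\tau$ for the normalized trace and $E_P$ for the
$\tau$-preserving conditional expectation onto $P$. Inner products
$(\cdot\mid\cdot)$ are linear in the first variable, and a product of
subspaces means the linear span of the products. Let $P\subset Q$ be II$_1$
factors of finite index, and let $Q_1=\la Q,e\ra$ be the basic construction
on $L^2(Q)$.
\begin{enumerate}
\item[(J1)] $Q_1$ is the commutant of the right action of $P$. It is a
II$_1$ factor, $Q_1=QeQ$, $[Q_1:Q]=[Q:P]$, and $\dim(P'\cap Q_1)<\infty$.
\item[(J2)] There is a {\em basis} of $Q$ over $P$, i.e., a finite family
$v_k\in Q$ with $x=\sum_kE_P(xv_k)v_k^*$ for all $x\in Q$. Every basis
satisfies $\sum_kv_kv_k^*=[Q:P]$.
\end{enumerate}
By (J1), each $T\in Q_1$ preserves the subspace $Q\subset L^2(Q)$ and is
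weakly continuous on $Q$. We write $T(x)$ for its value at $x\in Q$, as
opposed to the product $Tx\in Q_1$. Conversely, a right $P$-linear map
$T:Q\to Q$ is given by the element $\sum_kT(v_k)ev_k^*$ of $Q_1$. Thus
$P'\cap Q_1$ is the algebra of all $P$-bimodule maps of $Q$, and
$Q'\cap Q_1$ consists of the right multiplications by $P'\cap Q$.

From now on $N\subset M\subset M_1\subset M_2$, $A$ and $B$ are as in the
Introduction, and $\lambda^{-1}=[M:N]$. The Jones projections $e_1\in A$ and
$e_2\in B$ satisfy $e_1e_2e_1=\lambda e_1$. The depth 2 condition is
$N'\cap M_2=Ae_2A$.


\section{The multiplication map $M_1\otimes B\to M_2$}

We let $M_2$ act on $L^2(M_1)$ and denote by $\rho(y)$ the right
multiplication by $y\in M_1$. Put $R=M'\cap M_1$. Then $B$ is the algebra of
$M$-bimodule maps of $M_1$, and $M_1'\cap M_2=\rho(R)$. Note also that
$E_{M_1}(B)\subset R$.

\begin{lemma}\label{span}
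\begin{enumerate}
\item[(i)] Evaluation at $e_1$ is a bijection from the $M$-bimodule maps of
$M_1$ onto $A$.
\item[(ii)] $M_2=M_1B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The value at $e_1$ commutes with $N$, and it determines the map because
$M_1=Me_1M$. Given $a\in A$ and a basis $\{v_k\}$ of $M$ over $N$, the
linear map $x\mapsto\sum_kx(v_k)av_k^*$ sends $me_1m'$ to
$\sum_kmE_N(m'v_k)av_k^*=mam'$ for $m,m'\in M$. So it is a bimodule map with
value $a$ at $e_1$.

(ii) Write $1=\sum_ja_je_2a_j'$ with $a_j,a_j'\in A$. Then
$x=\sum_ja_jE_M(a_j'x)$ for $x\in M_1$, so $M_1=AM$ and, taking adjoints,
$M_1=MA$. For $a\in A$ choose $b\in B$ with $b(e_1)=a$. Both $ae_2$ and
$be_1e_2$ send $x$ to $aE_M(x)$, whence
$ae_2e_1=be_1e_2e_1=\lambda be_1$. Therefore
$$
M_2=M_1e_2Me_1M=M_1e_2e_1M=MAe_2e_1M\subset MBe_1M=BM_1,
$$
and it remains to take adjoints.
\end{proof}

The depth 2 condition will be used only through Lemma~\ref{span}(ii).
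\medskip

Let $\{f^\alpha_{kl}\}$ be matrix units of
$R\cong\bigoplus_\alpha M_{n_\alpha}(\C)$ and let $d=\dim R$. Denote by
$\Tr$ the trace of the regular representation of $R$, so that
$\Tr(f^\alpha_{kl})=n_\alpha\delta_{kl}$. Let $h$ be the positive invertible
central element of $R$ such that
$$
\tau(hz)=\Tr(z),\qquad z\in R.
$$
This is the Watatani index \cite{W} of $\tau|_R$, and $\tau(h)=d$. Enumerate
the elements $n_\alpha^{-1/2}f^\alpha_{kl}$ as $u_1,\dots,u_d$. They are
orthonormal for $\Tr$, and
\begin{equation}\label{u}
\sum_iu_i^*u_i=1,\qquad
z=\sum_i\Tr(zu_i^*)u_i=\sum_iu_i^*\Tr(u_iz),\quad z\in R.
\end{equation}

\begin{definition}
Let $\Omega$ be the vector $h^{1/2}\in L^2(M_1)$, and let
$\omega(T)=(T\Omega\mid\Omega)$ for $T\in M_2$. For $b\in B$ and $x\in M_1$
define $b\lact x\in M_1$ by
$$
(b\lact x)\Omega=bx\Omega,\qquad\mbox{i.e.,}\quad
b\lact x=b(xh^{1/2})h^{-1/2}.
$$
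\end{definition}

On $M_1$ we have $\omega=\tau(h\,\cdot)$, which is faithful and restricts to
$\Tr$ on $R$. Since $\rho(h^{1/2})$ is an invertible bimodule map,
$b\mapsto(b\lact\cdot)$ is again an algebra isomorphism of $B$ onto the
$M$-bimodule maps of $M_1$. In particular, $B\lact R\subset R$,
$B\lact A\subset A$, and some element of $B$ acts as $E_M$. As $h$ is
central in $R$,
$$
z\lact x=zx,\qquad \rho(z)\lact x=xz,\qquad z\in R.
$$

Let $L^2(B)$ be $B$ with the inner product given by $\tau$. We represent
$B\otimes B$ on $L^2(M_1)\otimes L^2(B)$, the second factor acting by left
multiplication, and put
$$
p=\sum_i\rho(u_i^*)\otimes u_i\in B\otimes B.
$$

\begin{proposition}\label{W}
The formula $W(x\Omega\otimes b)=xb$, where $x\in M_1$ and $b\in B$, defines
a bounded operator $W:L^2(M_1)\otimes L^2(B)\to L^2(M_2)$ such that
$$
W^*W=p,\qquad WW^*=1.
$$
\end{proposition}
\begin{proof}
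Since $E_{M_1}(B)\subset R$, it follows from (\ref{u}) that
$$
\tau(xb)=\tau(E_R(x)b)=\sum_i\omega(xu_i^*)\tau(u_ib).
$$
Hence, for $x,y\in M_1$ and $b,c\in B$,
$$
(xb\mid yc)=\tau(y^*x\,bc^*)=\sum_i\omega(y^*xu_i^*)\tau(u_ibc^*)
=(p(x\Omega\otimes b)\mid y\Omega\otimes c).
$$
So $W$ is bounded and $W^*W=p$. From $\sum_iu_i^*u_i=1$ we get $Wp=W$, i.e.,
$WW^*W=W$. The range of $W$ is dense by Lemma~\ref{span}(ii), so $WW^*=1$.
\end{proof}

\begin{proposition}\label{Delta}
Let $B$ act on $L^2(M_2)$ by left multiplication. Then $\Delta(b)=W^*bW$
defines a $*$-homomorphism $\Delta:B\to B\otimes B$ with $\Delta(1)=p$. For
$b\in B$, $z\in R$ and $x,y\in M_1$ we have
\begin{align}
\Delta(zb)&=(z\otimes1)\Delta(b),\label{linear}\\
bx&=(b\1\lact x)b\2,\label{commute}\\
b\lact xy&=(b\1\lact x)(b\2\lact y).\label{product}
\end{align}
\end{proposition}
\begin{proof}
The map $\Delta$ preserves adjoints, and it is multiplicative because
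$WW^*=1$. Let $x\in M_1$, $m\in M$, $c\in B$. By its definition, $W$
intertwines $x\otimes1$ with the left multiplication by $x$,
$\rho(m)\otimes1$ with the right multiplication by $m$, and the right
multiplication by $c$ on $L^2(B)$ with that on $L^2(M_2)$. Taking adjoints,
we see that $W^*$ intertwines the same pairs of operators.

The left multiplication by $b$ commutes with $M$ and with all right
multiplications. Thus $\Delta(b)$ commutes with $M\otimes1$, with
$\rho(M)\otimes1$, and with the right action of $B$ on the second factor.
Since $M'\cap\rho(M)'=B$, this means that $\Delta(b)\in B\otimes B$.

The relation $W^*z=(z\otimes1)W^*$ gives (\ref{linear}). Applying
$bW=W\Delta(b)$ to $x\Omega\otimes1$ gives (\ref{commute}), and applying
(\ref{commute}) to $y\Omega$ gives (\ref{product}).
\end{proof}

For $X=\sum_jb_j\otimes c_j\in B\otimes B$ and $x,y\in M_1$ we write
$$
X[x,y]=\sum_j(b_j\lact x)(c_j\lact y).
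$$
In this notation (\ref{product}) reads $\Delta(b)[x,y]=b\lact xy$. The next
lemma turns identities in $M_1$ into identities in $B\otimes B$.

\begin{lemma}\label{unique}
If $X,Y\in p(B\otimes B)$ and $X[x,y]=Y[x,y]$ for all $x,y\in M_1$, then
$X=Y$.
\end{lemma}
\begin{proof}
We may assume that $Y=0$. The operator $T_x=\sum_j(b_j\lact x)c_j\in M_2$
sends $y\Omega$ to $X[x,y]\Omega=0$, so $T_x=0$. Then
$WX(x\Omega\otimes c)=T_xc=0$ for all $x$ and $c$, and $X=pX=W^*WX=0$.
\end{proof}


\section{Weak $C^*$-Hopf algebra structure on $M'\cap M_2$}

If $b\in B$, then $x\mapsto(b\lact x^*)^*$ is an $M$-bimodule map. Hence
there is a unique $\bar b\in B$ with
$$
\bar b\lact x=(b\lact x^*)^*,\qquad x\in M_1.
$$
The map $b\mapsto\bar b$ is conjugate linear, multiplicative and involutive.
It exchanges $z$ and $\rho(z^*)$ for $z\in R$.

\begin{definition}
The comultiplication, counit and antipode of $B$ are
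$$
\Delta(b)=W^*bW,\qquad \eps(b)=\omega(b)=\Tr(b\lact1),\qquad
S(b)=(\bar b)^*.
$$
\end{definition}

None of these maps depends on a choice. Axiom (H1) is contained in
Proposition~\ref{Delta}.

\begin{proposition}\label{coassoc}
$\Delta$ is coassociative.
\end{proposition}
\begin{proof}
For $x,y\in M_1$ and $c\in B$ we have
$$
W^*(xcy)=(x\otimes1)\Delta(c)(y\Omega\otimes1)=x(c\1\lact y)\Omega\otimes c\2.
$$
Applying $W^*$ to both sides of $bxy=(b\1\lact x)b\2y$, we therefore get
$$
(b\1\lact xy)\otimes b\2=(b\1\lact x)(b_{(2)(1)}\lact y)\otimes b_{(2)(2)}.
$$
Fix $f\in B^*$, and let $X$ and $Y$ be the images of
$(\Delta\otimes\id)\Delta(b)$ and $(\id\otimes\Delta)\Delta(b)$ under
$\id\otimes\id\otimes f$. The last equality and (\ref{product}) say that
$X[x,y]=Y[x,y]$. Clearly $pX=X$. Also $pY=Y$, since by (\ref{linear})
$$
(p\otimes1)\,(\id\otimes\Delta)\Delta(b)=(\id\otimes\Delta)(p\Delta(b))
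=(\id\otimes\Delta)\Delta(b).
$$
Thus $X=Y$ by Lemma~\ref{unique}.
\end{proof}

\begin{proposition}\label{counit}
$\eps$ is a counit, $\eps^t(b)=b\lact1$, and {\rm(H2)} holds.
\end{proposition}
\begin{proof}
Let $X=\sum_jb_j\otimes c_j$ satisfy $X=pX$, i.e.,
$X=\sum_{i,j}\rho(u_i^*)b_j\otimes u_ic_j$. By (\ref{u}),
\begin{align*}
(\eps\otimes\id)(X)\lact y
&=\sum_{i,j}\Tr((b_j\lact1)u_i^*)\,u_i(c_j\lact y)=X[1,y],\\
(\id\otimes\eps)(X)\lact x
&=\sum_{i,j}(b_j\lact x)u_i^*\,\Tr(u_i(c_j\lact1))=X[x,1].
\end{align*}
For $X=\Delta(b)$ these are the counit axioms. For $X=\Delta(b)(c\otimes1)$
we have $X[1,y]=b\lact((c\lact1)y)$, so $\eps(b\1c)b\2$ is the product of
$b$ and $c\lact1\in R$. The case $b=1$ gives $\eps^t(c)=c\lact1$, and the
general case is then the first identity of (H2).

In particular, $\eps^t$ is left $R$-linear, so $b\1\otimes\eps^t(b\2)$ lies
in $p(B\otimes B)$, as does $1\1b\otimes1\2$. By (\ref{product}), both
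elements take the value $(b\lact x)y$ at $[x,y]$. They are equal by
Lemma~\ref{unique}.
\end{proof}

\begin{proposition}\label{antipode}
{\rm(H3)} holds, $S$ exchanges $z$ and $\rho(z)$ for $z\in R$, and
\begin{gather}
\omega((b\lact x)y)=\omega(x(S(b)\lact y)),\qquad x,y\in M_1,
\label{transpose}\\
S(b\1)b\2=\rho(S(b)\lact1)=\eps^s(b).\label{source}
\end{gather}
\end{proposition}
\begin{proof}
The properties of $b\mapsto\bar b$ show that $S$ is a linear
anti-automorphism exchanging $z$ and $\rho(z)$. Since $*\circ S$ is
involutive, so is $S\circ*$. Next,
$$
\omega((b\lact x)y)=(y\Omega\mid\bar bx^*\Omega)
=(xS(b)y\Omega\mid\Omega),
$$
which is (\ref{transpose}). For $x=y=1$ it gives $\eps\circ S=\eps$.

The conjugate linear map $\sigma(b\otimes c)=\bar c\otimes\bar b$ is
multiplicative, fixes $p$, and satisfies $\sigma(X)[x,y]=X[y^*,x^*]^*$.
Hence $\sigma(\Delta(b))=\Delta(\bar b)$ by Lemma~\ref{unique}. As $\Delta$
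preserves adjoints, $S$ is anti-comultiplicative.

Using (\ref{transpose}), (\ref{product}), and (\ref{transpose}) again, we get
$$
\omega(x(S(b\1)b\2\lact y))=\omega((b\1\lact x)(b\2\lact y))
=\omega(b\lact xy)=\omega(xy(S(b)\lact1)).
$$
Since $\omega$ is faithful on $M_1$, the first equality of (\ref{source})
follows. Applying $S$ to it and putting $c=S(b)$, we obtain
$c\1S(c\2)=c\lact1=\eps^t(c)$, which completes (H3). Finally, by
(\ref{transpose}) and (\ref{u}),
\[
\eps^s(b)=\sum_i\rho(u_i^*)\,\omega(b\lact u_i)
=\sum_i\rho(u_i^*)\Tr(u_i(S(b)\lact1))=\rho(S(b)\lact1).\qedhere
\]
\end{proof}

\begin{theorem}\label{WHA}
$(B,\Delta,\eps,S)$, with the product and involution inherited from $M_2$,
is a biconnected weak $C^*$-Hopf algebra. Its Cartan subalgebras are
$B_t=M'\cap M_1$ and $B_s=M_1'\cap M_2$.
\end{theorem}
\begin{proof}
The axioms were verified in Propositions~\ref{Delta} and
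\ref{coassoc}--\ref{antipode}. The formulas for $\eps^t$ and $\eps^s$ give
$B_t=R$ and $B_s=\rho(R)$, so $B_t\cap B_s\subset Z(M_1)=\C$. If
$z\in R\cap Z(B)$, then the left multiplication by $z$ commutes with the
bimodule map $E_M$, whence $z=E_M(z)\in Z(M)=\C$.
\end{proof}

\begin{remark}\label{BNS}
The axioms in the form of \cite{BNSz} follow at once. By (\ref{linear}),
$(\id\otimes\Delta)\Delta(1)=(p\otimes1)(1\otimes p)$, and the two factors
commute because $R$ and $\rho(R)$ do. From $c\Omega=\eps^t(c)\Omega$ and
(H2) we get $\eps(b'bc)=\eps(b'b\2)\eps(b\1c)$ for $b',b,c\in B$. Passing to
adjoints gives $\eps(b'bc)=\eps(b'b\1)\eps(b\2c)$. Two of the antipode
axioms are in (H3) and (\ref{source}), and the third is
$$
S(b\1)b\2S(b\3)=S(1\1b)1\2=S(b)\sum\nolimits_iu_i^*u_i=S(b).
$$
\end{remark}


\section{Action of $B$ on $M_1$}

\begin{theorem}\label{action}
The map $\lact$ is a minimal action of $B$ on $M_1$ with $M_1^B=M$, and
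$\theta:[x\otimes b]\mapsto xb$ is a $*$-isomorphism of $M_1\rtimes B$ onto
$M_2$.
\end{theorem}
\begin{proof}
The maps $b\lact\cdot$ are weakly continuous by (J1). Axiom (A1) is
(\ref{product}), (A2) is the definition of $S$, and (A3) holds because
$b\lact1=\eps^t(b)$.

An element $x$ is fixed if and only if $T(x)=T(1)x$ for every $M$-bimodule
map $T$ of $M_1$. This holds for $x\in M$, and the choice $T=E_M$ shows that
it holds for no other $x$.

The map $\theta$ is well defined since $z\lact1=z$ for $z\in R$. It
preserves products and adjoints by (\ref{commute}), and it is onto by
Lemma~\ref{span}(ii). If $\sum_jx_jb_j=0$, then $\sum_jx_j\Omega\otimes b_j$
is annihilated by $W$, hence by $p$. Thus
$\sum_{i,j}x_ju_i^*\otimes u_ib_j=0$ in $M_1\otimes B$. By (\ref{u}), the
class of this tensor is $\sum_j[x_j\otimes b_j]$, so $\theta$ is injective.

Finally, the action is minimal because $M_1'\cap M_2=B_s$.
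\end{proof}

\begin{remark}
Our structure is isomorphic to that of \cite{NV}; this comparison is not
used elsewhere. In the present notation, the action in \cite{NV} is
$x\mapsto b(x)$, the deformed involution is
$b^\dagger=\rho(h)^{-1}b^*\rho(h)$, and the deformed comultiplication
$\tilde\Delta$ satisfies $\tilde\Delta(1)=p$. The automorphism
$\gamma(b)=\rho(h)^{1/2}b\rho(h)^{-1/2}$ fixes $R$ and $\rho(R)$ pointwise,
and
$$
\gamma(b^\dagger)=\gamma(b)^*,\qquad \gamma(b)\lact x=b(x).
$$
Hence $(\gamma\otimes\gamma)\circ\tilde\Delta=\Delta\circ\gamma$ by
Lemma~\ref{unique}. The counits and antipodes then correspond as well, being
determined by the product and the comultiplication.
\end{remark}


\section{Haar integrals and the case of a scalar Watatani index}

As in \cite{NV}, put $H=d^{-1}h$, so that $E_M(H)=\tau(H)=1$.

\begin{proposition}\label{square}
$S^2(b)=GbG^{-1}$, where $G=HS(H)^{-1}=h\rho(h)^{-1}$.
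\end{proposition}
\begin{proof}
We have $G\lact y=hyh^{-1}$, so $\omega(yx)=\omega(x(G\lact y))$ for
$x,y\in M_1$. Together with (\ref{transpose}) this gives
\begin{align*}
\omega(x(S^2(b)G\lact y))&=\omega((S(b)\lact x)(G\lact y))
=\omega(y(S(b)\lact x))\\
&=\omega((b\lact y)x)=\omega(x(Gb\lact y)).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{central}
If $k\in R$ is positive and invertible and $k\rho(k)^{-1}\in Z(B)$, then $k$
is a scalar.
\end{lemma}
\begin{proof}
Let $f$ and $f'$ be the spectral projections of $k$ for its largest and
smallest eigenvalues. The element $k\rho(k)^{-1}$ acts by
$x\mapsto kxk^{-1}$, and $fM_1f'$ is the eigenspace for its largest
eigenvalue. So $fM_1f'$ is $B$-invariant, and by (\ref{product}) so is
$fM_1f'M_1$. The latter space is $fM_1$, since a II$_1$ factor is a simple
ring. Hence $\tau(f)1=E_M(f)\in fM_1$, and $f=1$.
\end{proof}

Below we use that $\tau(x\rho(z))=\tau(x)\tau(\rho(z))$ for $x\in M_1$ and
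$z\in R$, which holds because $E_{M_1}(\rho(z))\in Z(M_1)$.

\begin{lemma}\label{trace}
$b\1\tau(hb\2)=E_{M_1}(b)$ and $\tau(S(b))=\tau(b)$ for all $b\in B$.
\end{lemma}
\begin{proof}
By $\Delta(b)=p\Delta(b)$, (\ref{u}) and (\ref{commute}),
\begin{align*}
(b\1\lact x)\tau(hb\2)&=\sum_i(b\1\lact x)u_i^*\Tr(u_iE_{M_1}(b\2))\\
&=E_{M_1}((b\1\lact x)b\2)=E_{M_1}(b)x,
\end{align*}
which is the first formula.

The functional $\mu(b)=\tau(hS(b\1))\tau(hb\2)$ is $S$-invariant, because
$S$ is anti-comultiplicative and $\tau(h\,\cdot)$ is $S^2$-invariant by
Proposition~\ref{square}. Let $k\in R$ be the positive invertible element
with $\tau(\rho(z))=\tau(kz)$ for $z\in R$. The first formula gives
$\mu(b)=\tau(h\rho(E_{M_1}(b)))=d\,\tau(kb)$. Therefore
$\tau(kb)=\tau(kS(b))=\tau(S(b\rho(k)))$, i.e.,
$\tau\circ S=\tau(k\rho(k)^{-1}\,\cdot)$. Since $\tau\circ S$ is a trace,
$k\rho(k)^{-1}$ is central in $B$. It equals $1$ by Lemma~\ref{central}.
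\end{proof}

\begin{theorem}\label{Haar}
The Haar projection of $B$ is $q=H^{1/2}e_2H^{1/2}$, and the normalized Haar
functional is $\phi(b)=d\,\tau(HS(H)b)$.
\end{theorem}
\begin{proof}
Since $e_2He_2=e_2$, the element $q$ is a projection. It acts by
$q\lact x=E_M(H^{1/2}xH^{1/2})$. This map is unital, preserves adjoints and
takes values in $M$. These three properties give, respectively,
$\eps^t(q)=1$, $S(q)=q$ and $bq=\eps^t(b)q$.

The functional $\phi=d^{-1}\tau(h\rho(h)\,\cdot)$ is positive. By
Lemma~\ref{trace} it is $S$-invariant and $\tau(\rho(h))=d$. Thus
$\phi|_R=\Tr$, i.e., $\phi\circ\eps^t=\eps$. Lemma~\ref{unique} shows that
$\Delta(b\rho(h))=\Delta(b)(1\otimes\rho(h))$, both sides having the value
$b\lact(xyh)$ at $[x,y]$. So Lemma~\ref{trace} gives
$b\1\phi(b\2)=d^{-1}E_{M_1}(b\rho(h))$. This element lies in $R$ and is
therefore fixed by $\eps^t$.
\end{proof}

\begin{theorem}\label{Kac}
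$B$ is a weak Kac algebra if and only if $H=1$. In this case $[M:N]$ is an
integer; otherwise $S$ has infinite order. Moreover, $B$ is a Kac algebra if
and only if $N'\cap M=\C$.
\end{theorem}
\begin{proof}
Let $n\geq1$. By Proposition~\ref{square} and Lemma~\ref{central} with
$k=H^n$, we have $S^{2n}=\id$ if and only if $H$ is a scalar, i.e., $H=1$.

Suppose that $H=1$, so that $\omega=d\,\tau$ on $M_1$, and let $\{c_j\}$ be
an orthonormal basis of $L^2(B)$. Taking inner products with
$x\Omega\otimes c_j$, we find that
$$
W^*T=d^{-1}\sum_jE_{M_1}(Tc_j^*)\Omega\otimes c_j,\qquad T\in M_2.
$$
Thus $WW^*=1$ says that $\{d^{-1/2}c_j^*\}$ is a basis of $M_2$ over $M_1$,
and $\sum_jc_j^*c_j=d\lambda^{-1}$ by (J2). For a projection $r\in B$ it
follows that
$$
\dim Br=\sum_j(c_jr\mid c_j)=d\lambda^{-1}\tau(r).
$$
Take $r=\sum_\alpha f^\alpha_{11}\rho(f^\alpha_{11})$. By Lemma~\ref{trace},
$\tau(r)=\sum_\alpha(n_\alpha/d)^2=1/d$, so $\lambda^{-1}=\dim Br$ is an
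integer.

Finally, $N'\cap M$ is anti-isomorphic to $R=B_t$, which is $\C$ for a Kac
algebra. Conversely, if $R=\C$, then $H=1$ and $\Delta(1)=1\otimes1$.
\end{proof}


\section{Duality between relative commutants}

Let $M_1$ act on $L^2(M)$, and put $K=N'\cap M$. The subspace
$K\subset L^2(M)$ is invariant under $A$, and $R$ consists of the right
multiplications by $K$. Let $\xi$ be the analogue of $\Omega$ for $K$, i.e.,
the positive invertible central element of $K$ such that
$\tau(\xi^2\,\cdot)$ is the trace of the regular representation of $K$. Put
$\chi(a)=(a(\xi)\mid\xi)$ for $a\in A$.

The left and right regular representations of $K$ have the same trace, so
$\chi|_R=\Tr$. Hence the $d$ vectors $u_i^*(\xi)$ form an orthonormal basis
of $K$. Expanding $a'(\xi)$ in this basis, we get
\begin{equation}\label{parseval}
\chi(aa')=\sum_i\chi(au_i^*)\chi(u_ia'),\qquad a,a'\in A.
\end{equation}

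\begin{theorem}\label{duality}
The form $\la a,b\ra=\chi(b\lact a)$ on $A\times B$ is non-degenerate, and
$a\mapsto\la a,\cdot\,\ra$ is a $*$-isomorphism of $A$ onto $B^*$. Thus
$N'\cap M_1$, with its own product and involution, is the weak $C^*$-Hopf
algebra dual to $B$.
\end{theorem}
\begin{proof}
By (\ref{product}), (\ref{parseval}) and $p\Delta(b)=\Delta(b)$,
$$
\la aa',b\ra=\sum_i\la a,\rho(u_i^*)b\1\ra\la a',u_ib\2\ra
=\la a,b\1\ra\la a',b\2\ra.
$$
Also $\la1,b\ra=\eps(b)$ and
$\la a^*,b\ra=\chi((\bar b\lact a)^*)=\overline{\la a,S(b)^*\ra}$. So we
have a unital $*$-homomorphism $A\to B^*$.

Since $\dim A=\dim B$ by Lemma~\ref{span}(i), it remains to show that
$\la A,b\ra=0$ implies $b=0$. For $a\in A$ and $v,w\in K$ we then have
$$
0=\la w^*av,b\ra=((b\lact a)(v\xi)\mid w\xi),
$$
so $b\lact a$ vanishes on $K$, and in particular at $1$. Being right
$N$-linear, it vanishes on $N$, i.e., $(b\lact a)e_1=0$. Now
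(\ref{transpose}) gives $\omega(a(S(b)\lact e_1))=0$ for all $a\in A$.
Taking $a=(S(b)\lact e_1)^*$, we get $S(b)\lact e_1=0$, and $b=0$ by
Lemma~\ref{span}(i).
\end{proof}


\end{document}
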